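\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\CG}{\mathcal G}
\newcommand{\CA}{\mathcal A}
\newcommand{\e}{\varepsilon}
\newcommand{\me}{\mathrm e}

\title{How Many Nested Quantifiers Define a Random Graph?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D(G)$ be the least quantifier depth of a first order sentence that describes the graph $G$ up to isomorphism. Kim, Pikhurko, Spencer and Verbitsky estimated $D(G)$ for the random graph $\CG(n,p)$ with constant $p$, up to an error of order $\ln\ln n$. We remove this error: the depth is concentrated on two explicit consecutive values for all $n$, and on one value for almost all $n$.

We also show that $D(G)=\log_{1/p}n+O(\ln\ln n)$ in the whole range $(1+\e)\frac{\ln n}n\le p\le\frac12$. This proves a strong form of their conjecture that $D(G)=O(\ln n)$ for $p\ge n^{-1+\e}$. For $p=n^{-\alpha}$ we find the order of $D(G)$ unless $\alpha$ is a Liouville number.
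\end{abstract}

\section{Introduction}

In the first order language of graphs the variables range over vertices, and the only relations are equality and adjacency $\sim$. The \emph{depth} of a formula is the largest number of its quantifiers that are nested in one another. A sentence \emph{defines} a finite graph $G$ if the finite graphs satisfying it are exactly the copies of $G$. We write $D(G)$ for the least depth of such a sentence, and $D(G,H)$ for the least depth of a sentence true in $G$ and false in $H$. See the survey~\cite{PV} for background.

We study $D(G)$ for the binomial random graph $G\in\CG(n,p)$. Taking complements does not change $D$, so we let $p\le\frac12$. An event holds \emph{whp} if its probability tends to $1$ as $n\to\infty$. Throughout, $q=1-p$, $d=np$, $K=\log_{1/p}n$, and $r$ is the solution of $np^r=K\ln n$, that is,
\[
 r=\log_{1/p}n-2\log_{1/p}\ln n+\log_{1/p}\ln(1/p).
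\]

The main theorem of Kim, Pikhurko, Spencer and Verbitsky~\cite{KPSV} says that for constant $p$ we have whp $r-O(1)\le D(G)\le r+O(\ln\ln n)$. For $p=\frac12$ and a special sequence of orders $n$ they narrowed this to five values. They also proved that $D(G)=\Theta(\log^*n)$ for $p=n^{-1/4}$, where $\log^*$ is the iterated logarithm, and expected the same for every rational exponent. Finally, they conjectured that $D(G)=O(\ln n)$ whenever $n^{-1+\e}\le p\le\frac12$.

The closest later results concern the smaller quantity $D(G,H)$, for two independent samples $G$ and $H$. Benjamini and Zhukovskii~\cite{BZ} showed that it is concentrated on three values when $p=\frac12$. For $p=n^{-\alpha}$ with irrational $\alpha\in(0,1)$, Hershko and Zhukovskii~\cite{HZ} proved that it is $O(\ln n/\ln\ln n)$ in probability, and that it is whp $\Omega(\ln\ln\ln n)$ if $\alpha$ is not a Liouville number. Upper bounds on $D(G,H)$ do not bound $D(G)$, because a defining sentence has to exclude every other graph.

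In Section~\ref{dense} we prove that for constant $p$, and in fact for all $p\ge(\ln n)^{-1/4}$, whp
\begin{equation}\label{i1}
 \lfloor r\rfloor+2\le D(G)\le\lfloor r+(\ln n)^{-1/2}\rfloor+2 .
\end{equation}
For constant $p$ the two sides coincide unless $n$ lies in a set of density zero.

In Section~\ref{general} we treat all $p\ge(1+\e)\frac{\ln n}{n}$ and show that whp
\begin{equation}\label{i2}
 D(G)=r+O\!\left(\frac{\ln\ln n}{\ln(K+1)}\right).
\end{equation}
In particular $D(G)=\log_{1/p}n+O(\ln\ln n)$, which settles the conjecture. The error in~\eqref{i2} is $O(1)$ when $p\ge\exp(-(\ln n)^{1-\e})$. It has the right order when $d\le\exp((\ln n)^{1-\e})$, as we show in Section~\ref{sparse}. The range of $p$ is essentially the largest possible: for $p\le(1-\e)\frac{\ln n}n$ there are whp $n^{\Omega(1)}$ isolated vertices, and $D(G)$ is at least their number.

Between these two ends the depth depends on arithmetic. In Section~\ref{power} we prove that for $p=n^{-\alpha}$ it is $\Theta(\log^*n)$ if $\alpha$ is rational, and $\Theta(\ln\ln\ln n)$ if $\alpha$ is irrational and not Liouville.

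\section{The Ehrenfeucht Game}\label{game}

In each round of the game on graphs $G$ and $G'$, Spoiler marks a vertex of either graph and Duplicator answers in the other one. She wins if the two marked sequences finally correspond under a partial isomorphism. We use two standard facts (see \cite[Section~2]{KPSV} and \cite[Chapter~2]{S}). First, $D(G)\le k$ if and only if Spoiler wins the $k$-round game against every $G'\not\cong G$. Second, if Duplicator follows a winning strategy in the $k$-round game, then after $i$ rounds the marked sequences satisfy the same formulas of depth at most $k-i$.

\begin{lemma}\label{pairs}
Let $G$ have at least two vertices. Suppose that every ordered pair $(u,v)$ of distinct vertices is the only solution in $G$ of a formula $\phi_{uv}(x,y)$ of depth at most $b$. Then $D(G)\le b+2$.
\end{lemma}
\begin{proof}
Suppose that Duplicator has a winning strategy for $b+2$ rounds on $G$ and $G'$. Let $f(x')$ be her answer to the opening move $x'\in V(G')$. Take distinct $x',y'\in V(G')$. Marking them in the two possible orders gives pairs $(f(x'),y)$ and $(x,f(y'))$ in $G$, both satisfying the same formulas of depth at most $b$ as $(x',y')$. By the assumption these two pairs coincide. Hence $f$ is injective and preserves adjacency and non-adjacency.

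If $x'$ is her answer to the opening move $u\in V(G)$, then $f(x')$ satisfies $\exists y\,\phi_{uv}(\cdot,y)$ for $v\ne u$, and so $f(x')=u$. Thus $f$ is an isomorphism.
\end{proof}

Call a $j$-set of vertices \emph{$a$-recognizable} if its orderings are exactly the solutions in $G$ of some formula $\psi(x_1,\dots,x_j)$ of depth at most $a$. Let $U_{uv}$ be the set of vertices other than $v$ that are adjacent to $u$ and not to $v$.

\begin{lemma}\label{sets}
Let $j\ge3$. Suppose that for all distinct $u,v$ there are disjoint $(j-2)$-sets $S_1,S_2\subset U_{uv}$ such that $S_1\cup\{u,v\}$ and $S_2\cup\{u,v\}$ are $a$-recognizable. Then $D(G)\le j+a$.
\end{lemma}
\begin{proof}
Let $\psi_1,\psi_2$ recognize the two sets. The formula
\[
 \bigwedge_{i=1,2}\exists x_3\dots\exists x_j\,\big(\psi_i(x_1,\dots,x_j)\wedge x_3\sim x_1\wedge x_3\not\sim x_2\big)
\]
has depth at most $j+a-2$ and holds for $(u,v)$. Any solution consists of two distinct vertices common to both sets, and the condition on $x_3$ excludes $(v,u)$. Apply Lemma~\ref{pairs}.
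\end{proof}

For smaller $p$ we fix some vertices $z_1,\dots,z_k$, called \emph{parameters}. A set has \emph{rank} at most $a$ if it is the solution set of a formula $\phi(x,z_1,\dots,z_k)$ of depth at most $a$. The rank of a vertex is that of its singleton. Boolean operations do not increase the rank. The set $\Gamma(A)$ of vertices with a neighbor in $A$ has rank at most one more than $A$. Also, repeated halving expresses ``$x$ and $y$ are within distance $\ell$'' with depth $\lceil\log_2\ell\rceil$.

\begin{lemma}\label{rank}
If every vertex has rank at most $a$, then $D(G)\le k+a+2$.
\end{lemma}
\begin{proof}
Let $\phi_v$ single out the vertex $v$. The defining sentence says that there are $z_1,\dots,z_k$ for which every $\phi_v$ has a solution, every vertex satisfies some $\phi_v$, and any solutions of $\phi_u$ and $\phi_v$ are equal or adjacent exactly when $u$ and $v$ are.
\end{proof}

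\section{Constant and Slowly Decreasing Edge Probability}\label{dense}

\begin{theorem}\label{th:dense}
Let $(\ln n)^{-1/4}\le p\le\frac12$, $\eta=(\ln n)^{-1/2}$ and $G\in\CG(n,p)$. Then whp
\[
 \lfloor r\rfloor+2\le D(G)\le\lfloor r+\eta\rfloor+2 .
\]
\end{theorem}

Write $N(Z)$ for the set of common neighbors of $Z$, and call $Z$ \emph{bare} if $N(Z)=\emptyset$. Just after bare sets of a given size appear, they cover all pairs of vertices but still induce pairwise non-isomorphic graphs, so Lemma~\ref{sets} applies. For other $n$ we pass to a common neighborhood whose order puts it in this situation. The isomorphism type of a bare set was used in~\cite{BZ} to tell two random graphs apart, and the descent into common neighborhoods comes from~\cite{KPSV}.

\medskip\noindent\emph{Remark.} In this generality two values are necessary. Indeed, $\Pr[D(G)\le k]$ is continuous in $p$. By the theorem it falls from $1-o(1)$ to $o(1)$ as $p$ moves $r$ from $k-\frac32$ to $k-\frac12$, so it equals $\frac12$ for some $p$ in between.

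\subsection{The Lower Bound}\label{lower}

This is the argument of~\cite[Section~3.1]{KPSV}. It works for all $\frac{\ln n}n\le p\le\frac12$. A graph has the \emph{$k$-extension property} if every adjacency pattern to every $k$-set is realized by a vertex outside the set. Duplicator survives $k+1$ rounds on any two such graphs, so this property implies $D(G)\ge k+2$.

Let $k=\lfloor r\rfloor$. Then $np^k\ge K\ln n$ and $(K-k)\ln n\ge K\ln(K\ln n)$. So the property fails with probability at most
\[
 n^k2^k(1-p^k)^{n-k}\le\me\,2^K\me^{-(K-k)\ln n}\le\me\left(\frac2{K\ln n}\right)^K=o(1).
\]

\subsection{The Upper Bound}

Put $L=\ln(1/p)=O(\ln\ln n)$ and $\gamma=(\ln n)^{-1/3}$. Note that $\eta=o(\gamma)$ and $\gamma L=o(p)$.

\begin{lemma}\label{base}
Let $m\le n$ and $h$ be positive integers with $\ln m\ge(\ln n)^{4/5}$ and
\begin{equation}\label{window}
 1-\gamma\le\frac{mp^h}{h\ln m}\le1-\frac\eta2 .
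\end{equation}
Then $H\in\CG(m,p)$ satisfies $D(H)\le h+1$ with probability $1-o(n^{-2})$, uniformly in $m$ and $h$.
\end{lemma}
\begin{proof}
Let $\lambda=mp^h$. By~\eqref{window}, $hL=\ln m-O(\ln\ln n)$.

\medskip\noindent\emph{Claim 1.} With probability $1-o(n^{-2})$, distinct bare $h$-sets induce non-isomorphic graphs.

\smallskip
Let $S,S'$ be $h$-sets with $|S\cap S'|=s<h$. There are at most $m^{2h-s}$ such pairs. The probability that no vertex outside $S\cup S'$ lies in $N(S)\cup N(S')$ is at most
\[
 (1-2p^h+p^{2h-s})^{m-2h}\le2\exp\big(-\lambda(2-p^{h-s})\big).
\]
Hence the expected number of pairs of bare sets with $s\ge2h/3$ is at most $2h\,m^{4h/3}\me^{-3\lambda/2}\le m^{-h/7}=o(n^{-2})$.

If $s<2h/3$, then $\lambda p^{h-s}=o(1)$. Independently of the event above, $H[S']\cong H[S]$ has probability at most $h!\,q^{\binom h2-\binom s2}\le h!\,\me^{-ph^2/4}$. So the expected number of offending pairs is at most
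\[
 3m^{2h}\me^{-2\lambda}h!\,\me^{-ph^2/4}\le3\exp\big(2\gamma h\ln m+h\ln h-ph^2/4\big)\le\me^{-ph^2/5}.
\]
This is $o(n^{-2})$, because $ph^2\ge(\ln n)^{4/3}$.

\medskip\noindent\emph{Claim 2.} With probability $1-o(n^{-2})$, for all distinct $u,v$ there are disjoint $(h-2)$-sets $S_1,S_2\subset U_{uv}$ such that both sets $S_i\cup\{u,v\}$ are bare.

\smallskip
Fix $u,v$, expose their edges, and let $C=N(\{u,v\})$. By Chernoff's bound, $|U_{uv}|\ge mp/3$ and $|C|\le(1+m^{-1/3})mp^2$ except with probability $o(n^{-4})$. Choose $\lceil\ln^2n\rceil$ disjoint blocks in $U_{uv}$, each of size $\nu=\lfloor m/\ln^3n\rfloor$. Put $l=h-2$, and let $X$ count the $l$-subsets of one block that have no common neighbor in $C$. As $C$ is disjoint from $U_{uv}$, the counts for different blocks are independent.

Let $\theta=|C|p^l/(1-p^l)^2\le\lambda+1$. For two $l$-sets sharing $s$ vertices, the probability that both are counted, divided by the product of their probabilities, equals
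\[
 \left(1+\frac{p^{2l-s}-p^{2l}}{(1-p^l)^2}\right)^{|C|}\le\exp\big(\theta(p^{l-s}-p^l)\big)\le\me^{\theta s/l}.
\]
The last step uses the convexity of $p^{l-s}$ in $s$. Two random $l$-subsets of the block share $s$ vertices with probability at most $(l^2/\nu)^s$. By~\eqref{window}, $\theta/l\le(1-\eta/2)\ln m+O(L)$, and so
\[
 l^2\me^{\theta/l}/\nu\le m^{-\eta/2}(\ln n)^{O(1)}=o(1).
\]
Therefore $E[X^2]/E[X]^2\le\sum_{s\ge0}(l^2\me^{\theta/l}/\nu)^s=1+o(1)$, which gives $\Pr[X>0]\ge\frac12$. At least two blocks succeed except with probability $o(n^{-4})$. The claim follows by summing over $u,v$.

\medskip
By Claim~1, a bare $h$-set is $1$-recognizable: we state its isomorphism type and say that it has no common neighbor. Claim~2 and Lemma~\ref{sets} now give $D(H)\le h+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:dense}]
Let $k=\lfloor r+\eta\rfloor+1$ and $\lambda=np^k$. We must show that $D(G)\le k+1$. We have
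\[
 p^{1+\eta}K\ln n\le\lambda\le2^{-\eta}K\ln n,\qquad K\le\big(1+O(\ln\ln n/\ln n)\big)k,
\]
so $\lambda\le(1-\eta/2)k\ln n$. If also $\lambda\ge(1-\gamma)k\ln n$, then Lemma~\ref{base} with $m=n$ finishes the proof. Assume otherwise, and define
\[
 g(j)=(k-j)\ln(np^j)=(k-j)\big(\ln\lambda+(k-j)L\big).
\]
Let $j$ be the least integer in $[0,k]$ with $\lambda\ge(1-\gamma/2)g(j)$. Put $h=k-j$ and $M=np^j$. Since $g(j-1)>\lambda$, we get
\[
 \ln M\ge hL\ge(1-o(1))\sqrt{\lambda L}\ge\tfrac12(\ln n)^{7/8}.
\]
For $1\le i\le j$ it follows that $g(i-1)/g(i)\le(1+1/h)^2=1+o(\gamma)$. Hence $j\ge3$ and $\lambda/g(j)=1-\gamma/2+o(\gamma)$. Thus Lemma~\ref{base} applies to $h$ and every $m$ with $|m-M|\le M^{2/3}$.

There are at most $\exp(3\ln^2n)$ pairs of $j$-sets, which is negligible in the next two union bounds. By Chernoff's bound, whp every $j$-set $Z$ has $\big||N(Z)|-M\big|\le M^{2/3}$, and every $(j+1)$-set has at most $0.6M$ common neighbors.

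Next, whp the graphs $G[N(Z)]$ are pairwise non-isomorphic. To see this, take $Z\ne Z'$ and expose the edges meeting $Z\cup Z'$ and the edges inside $N(Z)$. If the size estimates hold, then $N(Z')\setminus(N(Z)\cup Z)$ has at least $M/3$ vertices. None of its pairs has been exposed, so an isomorphism exists with probability at most $(2M)^{2M}q^{M^2/20}\le\me^{-M}$.

Finally, fix $u,v$ and expose their edges. Except with probability $o(n^{-2})$ we can choose disjoint $(j-2)$-sets $S_1,S_2\subset U_{uv}$. Let $Z_i=S_i\cup\{u,v\}$. Given the edges meeting $Z_i$, the graph $G[N(Z_i)]$ is distributed as $\CG(|N(Z_i)|,p)$. By Lemma~\ref{base}, whp for all $u,v$ both of these graphs have defining sentences of depth at most $h+1$.

Restricting the quantifiers of such a sentence to the common neighbors of $x_1,\dots,x_j$ does not change its depth. Together with the requirement that the $x$'s be distinct, the resulting formula recognizes $Z_i$, since no other $j$-set has an isomorphic common neighborhood. Lemma~\ref{sets} gives $D(G)\le j+h+1=k+1$.
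\end{proof}

\section{General Edge Probability}\label{general}

\begin{theorem}\label{th:general}
Fix $\e>0$. Let $(1+\e)\frac{\ln n}n\le p\le\frac12$ and $G\in\CG(n,p)$. Then whp
\[
 \lfloor r\rfloor+2\le D(G)\le r+O\!\left(\frac{\ln\ln n}{\ln(K+1)}\right).
\]
\end{theorem}

The lower bound was proved in Section~\ref{lower}. By Theorem~\ref{th:dense} we may assume that $p\le(\ln n)^{-1/4}$, and then $r=K-O(1)$. Assume also that $\e<1$, and put
\[
 \delta=\frac\e{10},\qquad t=20+\left\lceil\frac{\ln\ln n}{\ln(K+1)}\right\rceil .
\]
Note that $K+t\to\infty$. By Lemma~\ref{rank}, it suffices to find $K+O(t)$ parameters that give every vertex rank $O(t)$.

We maintain about $T$ disjoint sets of small rank, and sort new vertices by which of these sets they have neighbors in. This resembles color refinement~\cite{BES} without counting, and it iterates the sieves of~\cite{KPSV}. One more quantifier replaces $T$ by $T^{\Omega(K)}$. The difficulty is that the new sets must be nonempty, yet smaller than $1/p$. We arrange this by looking for them in a pool of suitable size.

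\subsection{Exposing the Graph}\label{expose}

The \emph{weight} of a set $A$ is $p|A|$. We expose $G$ in stages, keeping a set $R$ of \emph{fresh} vertices inside which no pair has been examined. Initially $R$ consists of all vertices but the parameters. A set disjoint from $R$ is \emph{unused} if no pair between it and $R$ has been examined.

In a \emph{stage} we \emph{use} a collection $\CA$ of disjoint unused sets, that is, we examine all pairs between $\bigcup\CA$ and $R$. Each $v\in R$ receives the \emph{pattern} $\{A\in\CA: v\in\Gamma(A)\}$. The patterns are independent, and each contains $A$ with probability $1-q^{|A|}$, independently for different $A$. The vertices of a set $P\subset R$ with a given pattern form a \emph{class} in $P$. The stage ends with the removal of some classes from $R$. These classes are unused. A stage raises the largest rank of the sets involved, including $R$, by at most one.

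A \emph{private neighbor} of a vertex $u$ in a removed set $A$ is a vertex that is fresh just after the removal of $A$ and whose only neighbor in $A$ is $u$.

\begin{lemma}\label{private}
Suppose that $|R|=(1-o(1))n$ throughout. Suppose also that all removed sets have weight at most $\delta$, or that they have weight at most $2$ and $d\ge\ln^2n$. Then whp every removed vertex has a private neighbor.
\end{lemma}
\begin{proof}
Given the history up to the removal of $A$, a vertex of $A$ fails with probability $(1-pq^{|A|-1})^{|R|}=o(1/n)$. Each vertex is removed at most once.
\end{proof}

If $y$ is a private neighbor of $u\in A$, then $\{u\}=A\cap\Gamma(\{y\})$. So once the vertices that stay fresh have small rank, we can identify the removed ones in reverse order, at the cost of one quantifier per stage.

A \emph{$(T,W)$-family} is a collection of disjoint nonempty unused sets of total weight at least $W>0$, each of weight at most $\min(\delta,W/T)$. Here $T$ and $W$ are real numbers. Necessarily $pT\le W\le pn$.

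\begin{lemma}\label{patterns}
Use a $(T,W)$-family, and let $1\le i\le T/2$. Let $\Pi$ be the total probability of the patterns with at least $i$ members, and $\pi$ the largest probability of such a pattern. Then
\[
 \Pi\ge\big(1-\me^{-W/(2i)}\big)^i\ge\min\Big(\frac12,\frac W{4i}\Big)^i,\qquad
 \pi\le\Big(\frac{2W}T\Big)^i,\qquad \frac\Pi\pi\ge\Big(\frac T{4i}\Big)^i .
\]
\end{lemma}
\begin{proof}
Greedily form $i$ disjoint groups of members, each group of weight at least $W/(2i)$. The probability that a pattern meets every group gives the bound on $\Pi$.

Let $\pi_0$ be the probability of the empty pattern, and let $o_A=q^{-|A|}-1$. A pattern $I$ has probability $\pi_0\prod_{A\in I}o_A$, and $p|A|\le o_A\le2p|A|\le1$. Hence $\pi\le\pi_0(2W/T)^i$. On the other hand, the patterns consisting of one member of each group show that $\Pi\ge\pi_0(W/(2i))^i$.
\end{proof}

\begin{lemma}\label{classes}
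In some stage, let certain patterns be called admissible. Suppose that their total probability is $\Pi$ and that each has probability at most $\pi$. Let $P\subset R$ be determined before the stage, let $\Lambda\ge2$, and put
\[
 W'=\frac{p|P|\Pi}\Lambda,\qquad T'=\min\Big(\frac{W'}p,\frac\Pi{\Lambda^2\pi}\Big).
\]
Assume that $\Lambda p|P|\pi\le\delta$ and $T'\ge1$. Then, with probability $1-O(1/\Lambda)$, some admissible classes in $P$ form a $(T',W')$-family that covers at most $2|P|/\Lambda$ vertices.
\end{lemma}
\begin{proof}
Let $s=W'/(pT')=\max(1,\Lambda|P|\pi)$, so that $ps\le\delta$. Let $\mu=|P|\Pi$, which is at least $\Lambda$. By Chebyshev's inequality, at least $3\mu/4$ vertices of $P$ get admissible patterns, except with probability $16/\mu$.

Such a vertex lies in a class larger than $s$ only if at least $s/2$ other vertices share its pattern. This has conditional probability at most $2|P|\pi/s\le2/\Lambda$. By Markov's inequality it happens to at most $\mu/4$ vertices, except with probability $8/\Lambda$.

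Thus the admissible classes of size at most $s$ cover at least $\mu/2$ vertices. Take them one by one until $\mu/\Lambda$ vertices are covered. The overshoot is at most $s\le\mu/\Lambda$.
\end{proof}

\subsection{The First Family and the Pools}

Let $\ell\ge0$ be the least integer such that $\rho:=pd^\ell\ge d^{-2}$. If $K\ge\frac32$, then $\ell=0$ and $\rho=p$. Otherwise $\ell\ge1$ and $\rho<1/d$.

Put $\Lambda_0=\ln(K+t)=O(\ln\ln n)$, and let $m$ be the least integer with $d\rho^m\le\delta/(2\Lambda_0)$. Then $m\ge1$ and $K-1<m\le K+1$. We take $k=m+t+1$ parameters $z_1,\dots,z_k$.

Let $V_i$ be the set of vertices at distance exactly $i$ from $\{z_1,\dots,z_k\}$. Let $X_b^i$ consist of those vertices of $V_i$ for which $z_b$ is the only nearest parameter. We expose and remove $V_1,\dots,V_\ell$ in turn, and call the sets $X_b=X_b^\ell$ the \emph{seeds}. They are unused, and they and $R$ have rank $O(t)$. For $\ell=0$ the seeds are just the parameters. For $\ell\ge1$ we have $\log_2\ell=O(\ln\ln n)=O(t)$.

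We check the sizes when $\ell\ge1$, in which case $k=O(\ln\ln n)$. The set $X_b^{i+1}$ consists of the fresh vertices with a neighbor in $X_b^i$ and none in $V_i\setminus X_b^i$. As long as $|X_b^j|\ge d^j/2$ and $|V_j|\le2kd^j$ for all $j\le i$, its size is binomial with mean $d|X_b^i|\,(1-O(kd^{i+1}/n))$. The same holds for $V_{i+1}$, with $V_i$ in place of $X_b^i$.

A relative deviation above $d^{-(i+1)/3}$ has probability $O(d^{-(i+1)/3})$ by Chebyshev's inequality. Since $d^\ell/n<d^{-2}$, both the relative errors and the failure probabilities sum to $o(1)$. So whp $|X_b|=(1+o(1))d^\ell$ and every $V_i$ has weight $o(1)$.

Now use the seeds. Each of them lies in a pattern with probability $(1+o(1))\rho$. This probability is exactly $\rho$ if $\ell=0$, while $m\le2$ if $\ell\ge1$. Let $J$ be the least integer with $d\rho^J\le\Lambda_0$. Then $1\le J\le m$ and $n\rho^J\ge\Lambda_0$. Define disjoint \emph{pools}
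\[
 P_j=\big(R\cap\Gamma(X_1)\cap\dots\cap\Gamma(X_j)\big)\setminus\Gamma(X_{j+1}),\qquad 0\le j\le J .
\]
Their expected sizes decrease geometrically and tend to infinity. By Chebyshev's inequality, whp
\begin{equation}\label{pools}
 |P_j|=(1+o(1))\,n\rho^j\quad\text{uniformly for }0\le j\le J .
\end{equation}
From now on a pool means its part that is still fresh.

In the same stage, apply Lemma~\ref{classes} with $P=R$ and $\Lambda=\Lambda_0$. The admissible patterns are those that consist of exactly $m$ seeds and omit $X_1$. There are $B=\binom{m+t}m$ of them, each of probability $(1+o(1))\rho^m$. By the choice of $m$,
\[
 \frac{\delta\rho}{2\Lambda_0}<d\rho^m\le\frac\delta{2\Lambda_0}.
\]
So whp we can remove from $P_0$ a $(T_0,W_0)$-family of $o(n)$ vertices, where $T_0\ge\delta B/(3\Lambda_0^2)$ and $W_0\ge\rho\,\delta B/(3\Lambda_0^2)$. We always have $B\ge K+t-1$, and $B\ge((K+t-1)/20)^{20}$ if $K\ge21$. For large $n$ this gives
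\begin{equation}\label{start}
 T_0\ge\max\big(\sqrt{K+t},\,K^{19}\big),\qquad W_0\ge d^{-2}.
\end{equation}

\subsection{The Iteration}

Each further stage uses the current $(T,W)$-family. It produces a $(T',W')$-family by Lemma~\ref{classes}, with
\[
 \Lambda=(\ln T)^{1/4}\le d^{1/4}.
\]
We shall see that $T\ge T_0^{0.9}$ and~\eqref{pools} hold at all times. There are two kinds of stages.

\medskip\noindent\emph{Growth stage.} This is performed if $W<\min(\sqrt d,\sqrt T/d)$. We take $P=P_0$ and admit all nonempty patterns. By Lemma~\ref{patterns} with $i=1$, we have $\Lambda p|P|\pi\le2\Lambda dW/T\le\delta$ and $\Pi\ge\min(1,W)/4$. Hence
\begin{equation}\label{growth}
 W'\ge\frac{d\min(1,W)}{8\Lambda}\ge\sqrt d\,\min(1,W)\ge W,\qquad T'\ge\frac T{4\Lambda^2}.
\end{equation}
For the bound on $T'$ we used $W'/p\ge W/p\ge T$.

\medskip\noindent\emph{Power stage.} This is performed if $W\ge\min(\sqrt d,\sqrt T/d)$ and $T<n^{0.8}$. We admit the patterns with at least $i=\max(2,\lfloor K\rfloor)$ members. By~\eqref{start}, $4i\le T^{0.1}$. So Lemma~\ref{patterns} gives $\Pi/\pi\ge T^{0.9i}$, and in particular $\pi\le1/T$.

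We take $P=P_j$ for the least $j$ with $\Lambda p|P_j|\pi\le\delta$. Such a $j$ exists, because $\Lambda p|P_J|\pi\le2\Lambda\Lambda_0/T\le\delta$. We claim that
\begin{equation}\label{powerstep}
 T'\ge\min\big(n^{0.9},T^{0.6i}\big),\qquad W'\ge d^{-2}.
\end{equation}
As $\Pi/(\Lambda^2\pi)\ge T^{0.8i}$, only $W'$ has to be estimated.

\smallskip\noindent\emph{Case 1: $j\ge1$.} The minimality of $j$ and~\eqref{pools} give $\Lambda p|P_j|\pi>\delta\rho/2$. Therefore
\[
 W'>\frac{\delta\rho\,\Pi}{2\Lambda^2\pi}\ge\rho\,T^{0.8i}.
\]
Since $\rho\ge\max(p,d^{-2})$, this proves~\eqref{powerstep}.

\smallskip\noindent\emph{Case 2: $j=0$.} Here $W'/p\ge n\Pi/(2\Lambda)$. If $K\ge2$, then $nW^i\ge np^iT^i\ge T^i$. If $K<2$, then $i=2$, and either $W\ge\sqrt d\ge4$ or
\begin{equation}\label{square}
 nW^2\ge n\cdot\frac{\sqrt T}d\cdot pT=T^{3/2}.
\end{equation}
In every case Lemma~\ref{patterns} yields $n\Pi\ge\min(2^{-i}n,T^{0.65i})$. As $p\to0$, we have $2^i=n^{o(1)}$, and the bound on $T'$ follows. If $K\ge2$, then $W'\ge p\ge1/d$. If $K<2$, then $W\ge1/d$, so $\Pi\ge1/(64d^2)$ and $W'\ge d\,\Pi/(2\Lambda)\ge d^{-2}$. This proves~\eqref{powerstep}.

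\medskip
We stop when neither stage applies. By \eqref{start}, \eqref{growth} and~\eqref{powerstep}, at most five growth stages occur in a row. Each multiplies $\ln T$ by at least $1-o(1)$. So from one power stage to the next, $\ln T$ is multiplied by at least $0.55i\ge1.1$. This has three consequences.
\begin{itemize}
\item We always have $T\ge T_0^{0.9}$.
\item The number of stages is $O(1+\ln\ln n/\ln(0.55i))=O(t)$.
\item The sum of $1/\Lambda$ over all stages is $O((\ln T_0)^{-1/4})=o(1)$.
\end{itemize}
By the last of these, whp no application of Lemma~\ref{classes} fails. Also, each pool loses only a fraction $o(1)$ of its vertices in total, so~\eqref{pools} persists. In particular $|R|=(1-o(1))n$.

\subsection{Identifying All Vertices}

When we stop, $T\ge n^{0.8}$, and either $W\ge\sqrt d$ or~\eqref{square} holds. In both cases $W\to\infty$. Use this last family. Lemma~\ref{patterns} with $i=2$ gives $\Pi=1-o(1)$ and $\pi\le(8/T)^2=o(1/n)$. So the expected number of fresh vertices that share their pattern is $o(n)$. Whp the set $Y$ of fresh vertices with unique patterns has size $(1-o(1))n$. All its vertices have rank $O(t)$.

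No pair inside $R$ has been examined. Hence two vertices of $R\setminus Y$ have the same neighbors in $Y$ with probability
\[
 (1-2pq)^{|Y|}\le\me^{-(2-o(1))d}=o(n^{-2}).
\]
So whp every vertex of $R$ has rank $O(t)$. By Lemma~\ref{private}, we can go backwards through the $O(t)$ stages and give rank $O(t)$ to all vertices of all families, and then to those of $V_\ell$.

It remains to treat $u\in V_i$ with $1\le i<\ell$. A private neighbor of $u$ lies in $V_{i+1}$. Taking private neighbors repeatedly, we reach some $y\in V_\ell$. Then $u$ is the only vertex of $V_i$ within distance $\ell-i$ of $y$, so $u$ also has rank $O(t)$. Lemma~\ref{rank} completes the proof of Theorem~\ref{th:general}.\qed

\section{Sparse Random Graphs}\label{sparse}

Here we show that the error term of Theorem~\ref{th:general} is needed. The proof is a locality argument of a standard kind.

\begin{theorem}\label{th:sparse}
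Fix $\e>0$. If $d\ge(1+\e)\ln n$, then whp $D(G)\ge\log_2\log_dn-4$. In particular, if also $d\le\exp((\ln n)^{1-\e})$, then whp $D(G)=\Theta(\ln\ln n)$.
\end{theorem}

\begin{lemma}\label{local}
Let $G$ have minimum degree at least $k$. Suppose that it has $k$ vertices, at pairwise distances greater than $2^{k+1}$, whose balls of radius $2^{k+1}$ induce trees. Then $D(G)>k$.
\end{lemma}
\begin{proof}
Let $G'$ be the disjoint union of $G$ and a finite graph $H$ of minimum degree at least $k$ and girth greater than $2^{k+3}$. Put $s_a=2^{k-a}$. Duplicator sorts the marked pairs into groups so that, after round $a$, different groups are more than $s_a$ apart in both graphs.

In a \emph{plain} group the two graphs are matched by the identity on $G$. A \emph{tree} group opened in round $b$ starts with two vertices whose balls of radius $4s_b$ induce trees. Its marked vertices are matched by an isomorphism of the subtrees that they span.

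Suppose that in round $a$ Spoiler marks a vertex $x$ within distance $s_a$ of a marked vertex. Duplicator adds $x$ to the group of that vertex. Thus a group opened in round $b$ stays within distance $s_b$ of its start. In a tree group she can extend the isomorphism, since the subtree has maximum degree below $k$. The distances to other groups exceed $s_{a-1}-s_a=s_a$.

Otherwise she opens a new group. If $x$ has a copy in the other graph that is also more than $s_a$ away from all marked vertices, she takes this copy and the group is plain. If not, then $x\in H$, or its copy lies within $2s_b$ of the start of a tree group opened in some round $b<a$. Either way, the ball of radius $4s_a$ around $x$ induces a tree. She answers with one of the $k$ given vertices that is more than $s_a$ away from all marked ones.

Since $s_k=1$, she wins the $k$-round game.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
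Let $k$ be the largest integer such that $d^{4s}\le n$ for $s=2^{k+1}$. Then $k>\log_2\log_dn-4$, and we may assume that $k\ge1$. Whp the minimum degree is $\Omega(\ln n)$, which exceeds $k$.

Fix $k$ vertices. The expected number of paths of length at most $s$ between them is $O(k^2d^s/n)=o(1)$. If the $s$-ball of one of them is not a tree, then this vertex is joined by a path to a cycle, with at most $2s+1$ vertices in all. The expected number of such subgraphs is $O(ksd^{2s+1}/n)=o(1)$. So Lemma~\ref{local} applies whp. The matching upper bound is Theorem~\ref{th:general}.
\end{proof}

\section{Edge Probability $n^{-\alpha}$}\label{power}

An irrational $\alpha$ is \emph{not Liouville} if there are $c,\mu>0$ such that $|\alpha-a/b|\ge cb^{-\mu}$ for all fractions $a/b$. Almost all real numbers have this property.

\begin{theorem}\label{th:power}
Fix $\alpha\in(0,1)$ and let $G\in\CG(n,n^{-\alpha})$.
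\begin{enumerate}
\item If $\alpha$ is irrational and not Liouville, then whp $D(G)=\Theta(\ln\ln\ln n)$.
\item If $\alpha$ is rational, then whp $D(G)=\Theta(\log^*n)$.
\end{enumerate}
\end{theorem}

The lower bounds are known. In the first case, Hershko and Zhukovskii~\cite{HZ} prove that whp $D(G,H)=\Omega(\ln\ln\ln n)$ for an independent sample $H$, and whp $H\not\cong G$. In the second case the counting argument of~\cite[Section~6]{KPSV} applies. At most $\mathrm{TOWER}(k+\log^*k+2)$ graphs have $D\le k$ (see \cite[Section~2.2]{PV}), and each isomorphism class has probability $O(n^{-1/2})$ because it fixes the number of edges.

For the upper bounds we use the stages of Section~\ref{expose}. Our goal is to obtain $\Omega((\ln n)^{4/3})$ disjoint unused sets with weights in $[\me^{-4},2]$. Using them, we whp give all fresh vertices different patterns. Lemmas~\ref{private} and~\ref{rank} then bound $D(G)$ by a constant times the total number of parameters and steps. Only $(\ln n)^{O(1)}$ sets will be removed, each of weight at most $2$, so $|R|=(1-n^{-\Omega(1)})n$.

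Let $\beta_u$ be the fractional part of $u\alpha$. A set has \emph{type $u$} if its weight is $(1+o(1))n^{-\beta_u}$. Singletons have type~$1$.

\begin{lemma}\label{rotate}
Fix a positive integer $v$ with $\beta_v<\alpha$, not exceeding the denominator of $\alpha$ if $\alpha$ is rational. With $O(1)$ new parameters and $O(1)$ stages, any $T\le\ln^2n$ unused singletons yield $T$ disjoint unused sets of type $v$. The relative errors of their weights and the probability of failure are $n^{-\Omega(1)}$.
\end{lemma}
\begin{proof}
Suppose that we have $T$ sets of type $u$, where $0<\beta_u\le\alpha$. Let $j\ge0$ be least with $\beta_u+(j+1)\alpha\ge1$. Then $u'=u+j+1$ is the next integer after $u$ with $\beta_{u'}<\alpha$.

Use the $T$ sets together with $j$ new parameters. For each of the sets, remove the class whose pattern consists of that set and the $j$ parameters. Its expected weight is
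\[
 (1+O(n^{-\Omega(1)}))\,n^{1-\alpha-\beta_u-j\alpha}=(1+O(n^{-\Omega(1)}))\,n^{-\beta_{u'}}.
\]
Its expected size is a positive power of $n$, so Chernoff's bound applies. Repeat until $v$ is reached.
\end{proof}

\subsection{Irrational Exponents}

There is $\gamma\in(0,1)$ with the following property for all large $Q$.
\begin{quote}
$(*)$ For every real $x$, every interval of length $Q/2$ contains an integer $v$ such that $v\alpha$ is within $Q^{-\gamma}$ of $x$ modulo $1$.
\end{quote}
Indeed, Dirichlet's theorem gives a reduced fraction $a/b$ with $b\le Q/4$ and $|\alpha-a/b|\le4/(bQ)$. As $\alpha$ is not Liouville, $b\ge Q^{\Omega(1)}$. Any $b$ consecutive multiples of $\alpha$ are $O(1/b)$-dense modulo~$1$.

Let $Q_0$ be a large constant and $Q_{l+1}=Q_l^{1+\gamma/2}$. Let $h$ be least with $Q_h^\gamma\ge\ln n$. Then $h=O(\ln\ln\ln n)$ and $Q_h=(\ln n)^{O(1)}$. Put $\theta=(\ln n)^{-2/3}$ and
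\[
 U_l=\{u\in[Q_l,4Q_l]:\ \theta\le\beta_u\le\alpha/2\},\qquad l<h .
\]
Let $U_h$ consist of one integer $u\in[Q_h,4Q_h]$ with $1\le\beta_u\ln n\le3$, which exists by~$(*)$. At level $l$ we construct $\lceil Q_l^2\rceil$ unused sets of each type in $U_l$, all disjoint. Level $h$ is our goal, and level $0$ comes from $O(1)$ parameters by Lemma~\ref{rotate}. We show that one stage leads from level $l$ to level $l+1$.

Write $Q=Q_l$ and take $u\in U_{l+1}$. Put $x=1-\alpha+\beta_u$, so that $(u-1)\alpha\equiv x\pmod 1$. Let $M=\lfloor u/(2Q)\rfloor$. Then
\[
 \tfrac13Q^{\gamma/2}\le M\le2Q^{\gamma/2}\le2\sqrt{\ln n}.
\]
By~$(*)$ there are integers $0=v_0,v_1,\dots,v_M=u-1$ with
\[
 \Big|v_a-\frac{a(u-1)}M\Big|\le\frac Q4,\qquad v_a\alpha\equiv\frac{ax}M+e_a\pmod 1,\qquad |e_a|\le Q^{-\gamma},
\]
where $e_0=e_M=0$. The differences $u_a=v_a-v_{a-1}$ lie in $[Q,4Q]$, and
\[
 \beta_{u_a}=\frac xM+e_a-e_{a-1}\in\Big[\frac x{2M},\frac{2x}M\Big].
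\]
Hence $u_a\in U_l$. Moreover, $\sum_a u_a=u-1$ and $\sum_a\beta_{u_a}=x$.

Use all sets of level $l$. A pattern consisting of $M$ sets of types $u_1,\dots,u_M$ gives a class of weight about $dn^{-x}=n^{-\beta_u}$, as required. Reserving two sets for each index $a$ shows that there are at least $2^M\ge\lceil Q_{l+1}^2\rceil$ such patterns. Different $u$ give different patterns, since the types in the pattern sum to $u-1$.

It remains to control the errors. The stage uses $(\ln n)^{O(1)}$ sets, each of weight $O(n^{-\theta})$, and each new class has expected size $\Omega(n^{\alpha/2})$. Let $\xi_l$ bound the relative errors of the weights at level $l$. Chernoff's bound gives
\[
 \xi_{l+1}\le4Q_l^{\gamma/2}\xi_l+n^{-\theta/2}
\]
except with probability $n^{-\Omega(1)}$. The product of all factors $4Q_l^{\gamma/2}$ is at most $4^hQ_h=(\ln n)^{O(1)}$, while $n^{-\theta/2}=\exp(-\frac12(\ln n)^{1/3})$. So every $\xi_l$ is $o(1)$, and the first part of Theorem~\ref{th:power} follows.\qed

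\subsection{Rational Exponents}

Let $b$ be the denominator of $\alpha$. A set of type $b$ has weight $1+o(1)$, and we call it a \emph{coin}. By Lemma~\ref{rotate}, singletons can be turned into equally many coins.

We shall also examine pairs between unused sets. The stages never examine such pairs, and examining them leaves the sets unused. Two vertices agree on whether they have a neighbor in a given coin with probability $\me^{-2}+(1-\me^{-1})^2+o(1)<0.6$. Thus $T$ coins separate all vertices of a set $B$, except with probability $|B|^20.6^T$. One more quantifier then identifies each vertex of $B$.

Let $m=\lceil(\ln n)^{2/3}\rceil$. For any $s\le m$, we can create an unused set of size exactly $s$ with $O(1)$ parameters and steps. As in~\cite[Section~6]{KPSV}, we exploit an atypical neighborhood. Make two coins $X,X'$ from new parameters and examine the pairs between them. Each vertex of $X'$ has exactly $s$ neighbors in $X$ with probability $\me^{-O(m\ln m)}=n^{-o(1)}$, independently. So some $z\in X'$ does, except with probability $n^{-\Omega(1)}$. Add $z$ to the parameters and take $X\cap\Gamma(\{z\})$.

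Starting from $m$, apply the map $s\mapsto\lceil10\ln s\rceil$ until the value is at most $\log^*n$. In increasing order, the values obtained are $m_1<\dots<m_h=m$, where $h=O(\log^*n)$. Let $B_1$ consist of $m_1$ parameters. For $i=2,\dots,h$, create a set $B_i$ of size $m_i$ and separate its vertices by the coins made from the vertices of $B_{i-1}$. This fails with total probability at most
\[
 o(1)+\sum_{i\ge2}m_i^2\,0.6^{m_{i-1}}\le o(1)+\sum_{i\ge2}m_i^{-3}=o(1).
\]

Finally, make $m$ coins from $B_h$, let $Y$ be the union of $\lfloor m/2\rfloor$ of them, and create another set $B^*$ of size $m$. Whp $Y\cap\Gamma(B^*)$ has $(\frac12+o(1))m^2$ vertices, and the remaining coins separate them. These vertices yield $\Omega((\ln n)^{4/3})$ coins, which was our goal. We have spent $O(\log^*n)$ parameters and steps, so the second part of Theorem~\ref{th:power} follows.\qed

\section{Concluding Remarks}

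The lower bound of Section~\ref{lower} also holds for $D(G,H)$ with two independent samples. It holds as well for the number of variables needed to distinguish them (see~\cite{BZ}), and a sentence of depth $k$ can be rewritten with $k$ variables. So both quantities satisfy~\eqref{i1}. This lowers the three values in \cite[Theorem~1.1(2)]{BZ} to two, and extends that result to every constant $p$. Likewise, Theorem~\ref{th:power} shows that the lower bound of~\cite{HZ} has the right order.

Several questions remain. When $r$ lies just below an integer, Theorem~\ref{th:dense} does not say which of its two values occurs, and it would be interesting to locate the jump. For Liouville $\alpha$ we only know that $D(G)$ lies between $\Omega(\log^*n)$ and $O(\ln\ln n)$. We also do not know whether~\eqref{i2} can be attained by sentences with a bounded number of quantifier alternations.

\end{document}
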